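\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}

\title{On inverse spectral problems with data on a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 58J50, 58J53, 34A55}

\keywords{inverse spectral problem, Riemannian manifold, Schr\"{o}dinger operator, restrictions of eigenfunctions}

\begin{document}

\begin{abstract}
We study the recovery of a compact Riemannian manifold and a potential from the eigenvalues of the Schr\"{o}dinger operator and the restrictions of its eigenfunctions to a single connected hypersurface. We prove uniqueness for generic hypersurfaces and show that it can fail for the exceptional ones.
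\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results} \label{sec:introduction}

The question whether an elliptic operator is determined by its eigenvalues and the boundary values of its eigenfunctions goes back to Gel'fand~\cite{G54}. Belishev and Kurylev~\cite{BK92} answered it in the affirmative for the Laplace operator on a compact Riemannian manifold with boundary. Their boundary control method was later adapted to Schr\"{o}dinger operators with data on an open part of the boundary \cite{KK98}, \cite{KKL01}, and to data on an open subset of the manifold itself~\cite{HLOS18} (see \cite{HL26}, \cite{Y26} for recent developments).

Our subject is the case when the eigenfunctions are known only on an interior hypersurface $\Sigma$. Krupchyk, Kurylev and Lassas~\cite{KKL08} studied this problem for the Laplace operator on a closed manifold divided by $\Sigma$. They proved that the manifold is determined by the eigenvalues together with the values and the normal derivatives of the eigenfunctions on $\Sigma$. They also showed that the normal derivatives can be dropped, provided that $\Sigma$ has at least two connected components and that the spectra of the pieces obtained by cutting along $\Sigma$ satisfy certain generic conditions. The second component is essential to their argument, and to our knowledge the case of a connected hypersurface has remained open.

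The difficulty is that such data give only the \emph{sum} of the Dirichlet-to-Neumann maps of the two sides. Guliyev~\cite{G20} met the same situation in a one-dimensional two-spectra problem, where one summand is a rational Herglotz--Nevanlinna function appearing in a boundary condition. His key observation is that the poles of this function can be selected freely among the poles of the sum, subject to a bound on their number, and that this selection is exactly what the spectra leave undetermined (for related results see \cite{GS97}, \cite{GS99}). We carry this idea over to higher dimensions. The solutions of our problem differ only in the way the poles are distributed between the two sides of $\Sigma$. We show that for layered potentials the poles can indeed be exchanged, whereas for a generic hypersurface the data reveal the side of every pole.

Let $M$ be a compact connected smooth manifold of dimension $n \ge 2$, whose boundary may be empty. Let $g$ be a smooth Riemannian metric and $q$ a smooth real function on $M$, and let
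\begin{equation*}
  H := -\Delta_g + q
\end{equation*}
with the Dirichlet condition on $\partial M$. By a \emph{hypersurface} we mean a closed connected two-sided smooth submanifold $\Sigma$ of codimension one in the interior of $M$. We write $\mathscr{P}(M, g, q, \Sigma)$ for the resulting problem. Two problems $\mathscr{P}(M, g, q, \Sigma)$ and $\mathscr{P}(\wt{M}, \wt{g}, \wt{q}, \wt{\Sigma})$ have \emph{the same spectral data} if there are a diffeomorphism $\kappa \colon \Sigma \to \wt{\Sigma}$ and orthonormal bases $\{ \phi_j \}_{j \ge 0}$, $\{ \wt{\phi}_j \}_{j \ge 0}$ of real eigenfunctions, with eigenvalues $\lambda_j$ and $\wt{\lambda}_j$ in nondecreasing order, such that
\begin{equation} \label{eq:data}
  \lambda_j = \wt{\lambda}_j, \qquad \phi_j|_\Sigma = \wt{\phi}_j \circ \kappa, \qquad j \ge 0.
\end{equation}
The first problem is \emph{determined by its spectral data} if, whenever~(\ref{eq:data}) holds, $\kappa$ extends to an isometry of $M$ onto $\wt{M}$ taking $q$ to $\wt{q}$. Nothing is assumed here about the second problem. Our main result is the following.

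\begin{theorem} \label{thm:generic}
  \textup{(i)} Let $M$, $g$ and $q$ be arbitrary, and let $\Sigma$ be a closed connected manifold of dimension $n - 1$. In the space of two-sided smooth embeddings $e$ of $\Sigma$ into the interior of $M$, with the $C^\infty$ topology, there is a residual set on which the problem $\mathscr{P}(M, g, q, e(\Sigma))$ is determined by its spectral data.

  \textup{(ii)} Let $M$ and a hypersurface $\Sigma \subset M$ be arbitrary. The problem $\mathscr{P}(M, g, 0, \Sigma)$ is determined by its spectral data for a residual set of smooth metrics $g$.
\end{theorem}

The proof rests on a local criterion (Theorem~\ref{thm:rough}), which also has an explicit consequence.

\begin{corollary} \label{cor:Gevrey}
  Let $M$, $g$ and $q$ be real analytic. Suppose that for some $\sigma > 1$ there is a nonempty open subset of $\Sigma$ near no point of which $\Sigma$ is of Gevrey class $\sigma$. Then $\mathscr{P}(M, g, q, \Sigma)$ is determined by its spectral data.
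\end{corollary}

Some restriction is necessary. The next theorem describes all layered solutions of the problem on a cylinder. It applies, for instance, when $q = 0$ and $a / \pi$ is irrational.

\begin{theorem} \label{thm:layered}
  Let $N$ be a closed connected Riemannian manifold, let $M = [0, \pi] \times N$ with the product metric, and let $\Sigma = \{ a \} \times N$ with $0 < a < \pi$, $a \ne \pi / 2$. Let $q \in C^\infty[0, \pi]$ be such that the Dirichlet spectra of $-\du^2 / \du x^2 + q$ on $[0, a]$ and $[a, \pi]$ are disjoint. Then the potentials $\wt{q} \in C^\infty[0, \pi]$ that give the same spectral data on $\Sigma$ \textup{(}with $\kappa = \mathrm{id}$\textup{)} are in one-to-one correspondence with the pairs of finite sets of positive integers of equal cardinality.
\end{theorem}

Uniqueness can also fail for the Laplace operator on a closed manifold.

\begin{theorem} \label{thm:closed}
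  In every dimension $n \ge 2$ there are two nonisometric closed Riemannian manifolds that have the same spectral data, with $q = 0$, on connected two-sided hypersurfaces.
\end{theorem}

Thus one connected hypersurface suffices generically, as two components do in~\cite{KKL08}, but not always. One case is not settled here. The manifold in Theorem~\ref{thm:layered} has a boundary, and the hypersurfaces in Theorem~\ref{thm:closed} do not separate. We do not know whether uniqueness holds for \emph{every} separating hypersurface of a closed manifold.

Section~\ref{sec:preliminaries} fixes the notation and recalls the known results that we use. In Section~\ref{sec:two_problems} we compare two problems with the same spectral data. Theorem~\ref{thm:generic} and its corollary are proved in Section~\ref{sec:inverse}, and Theorems~\ref{thm:layered} and~\ref{thm:closed} in Section~\ref{sec:nonuniqueness}. Two computations are postponed to the appendix.

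\section{Preliminaries} \label{sec:preliminaries}

All function spaces on $M$ are real. Fix a unit normal field $\nu$ on $\Sigma$. Cutting $M$ along $\Sigma$ we obtain a compact manifold $M_\Sigma$ whose boundary consists of $\partial M$ and two copies $\Sigma_\pm$ of $\Sigma$, where $\pm\nu$ is the inward normal on $\Sigma_\pm$. Let $M_\pm$ be the component of $M_\Sigma$ containing $\Sigma_\pm$. Then $M_\Sigma = M_+ \cup M_-$, and $M_+ = M_-$ exactly when $\Sigma$ does not separate $M$.

Let $A$ be the operator $-\Delta_g + q$ on $M_\Sigma$ with the Dirichlet condition. It acts in $\mathscr{L}_2(M)$, and its quadratic form is the restriction of the form of $H$ to functions vanishing on $\Sigma$. For an eigenfunction $\psi$ of $A$ we denote by $b_\pm \psi$ its inward normal derivative on $\Sigma_\pm$, regarded as a function on $\Sigma$. When $\Sigma$ separates, the eigenvalues of $A$ are the poles of the two Dirichlet-to-Neumann maps, and the residues are built from the functions $b_\pm \psi$. It is more convenient to work with these functions directly. If $A \psi = \tau \psi$, Green's formula gives
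\begin{equation} \label{eq:Green}
  (\tau - \lambda_j) \langle \psi, \phi_j \rangle = \int_\Sigma \left( b_+ \psi + b_- \psi \right) \phi_j \,\du S.
\end{equation}
By uniqueness for the elliptic Cauchy problem, an eigenfunction $\psi$ for which $b_\pm \psi$ vanishes on a nonempty open subset of $\Sigma$ vanishes on $M_\pm$.

Each side will be recovered by the following theorem.

\begin{theorem}[{\cite[Section~4.4]{KKL01}, see also \cite{BK92}, \cite{KK98}}] \label{thm:boundary}
  Consider two Dirichlet Schr\"{o}dinger operators with smooth real potentials on compact connected smooth Riemannian manifolds with boundary, and let $\Gamma$ be a common nonempty open part of the two boundaries. Suppose that the operators have orthonormal bases of eigenfunctions with the same eigenvalues and the same normal derivatives on $\Gamma$. Then there is an isometry between the manifolds which is the identity on $\Gamma$ and takes one potential to the other.
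\end{theorem}

For $s \ge 0$ let $\mathscr{D}^s$ be the domain of $(H - \lambda_0 + 1)^{s/2}$, and let $\mathscr{D}^\infty := \bigcap_s \mathscr{D}^s$. The space $\mathscr{D}^s$ is continuously embedded in the Sobolev space of order $s$. The two norms are equivalent on smooth functions supported in a fixed compact subset of the interior of $M$.

Fix an even function $\chi \in C_0^\infty(-1, 1)$ with integral $1$ and put
\begin{equation*}
  T_m := \int_{-1}^1 \chi(t) \cos \left( \frac{t \sqrt{H}}{m} \right) \du t, \qquad m = 1, 2, \ldots.
\end{equation*}
Thus $T_m = f_m(H)$, where $f_m(\lambda)$ decreases rapidly as $\lambda \to +\infty$ and $f_m \to 1$ boundedly on $[\lambda_0, \infty)$ as $m \to \infty$. Together with the finite speed of propagation for the wave equation, this gives three properties:
\begin{itemize}
  \item[(a)] $T_m$ is bounded from $\mathscr{L}_2(M)$ to $C^k(M)$ for every $k$;
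  \item[(b)] if $u \in \mathscr{D}^\infty$, then $T_m u \to u$ in $C^1(M)$;
  \item[(c)] if $u$ vanishes near an interior point, then so does $T_m u$ for all large $m$.
\end{itemize}

We call a point $x \in \Sigma$ \emph{rough} if, for every $m$, each function $w \in T_m \mathscr{L}_2(M)$ that vanishes on a neighborhood of $x$ in $\Sigma$ satisfies $\nabla w(x) = 0$. Near a point that is not rough, $\Sigma$ is a regular zero set of such a function $w$ and inherits its regularity. By~(a) these functions lie in a countable union of compact subsets of $C^\infty(M)$, so there is room for a smooth hypersurface to be less regular than all of them. The principle that stationary zero sets of waves must be special is familiar from the study of spherical means~\cite{AQ96}.

\section{Properties of two problems with the same spectral data} \label{sec:two_problems}

Assume that~(\ref{eq:data}) holds, and identify $\Sigma$ with $\wt{\Sigma}$ by means of $\kappa$. A tilde will mark the objects attached to the second problem. Define a unitary operator $U \colon \mathscr{L}_2(M) \to \mathscr{L}_2(\wt{M})$ by $U \phi_j := \wt{\phi}_j$. Then $U H = \wt{H} U$, so that $U$ maps $\mathscr{D}^s$ isometrically onto $\wt{\mathscr{D}}^s$ and $U T_m = \wt{T}_m U$. Since the trace on $\Sigma$ is continuous on $\mathscr{D}^1$, we have
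\begin{equation} \label{eq:trace}
  (U u)|_\Sigma = u|_\Sigma, \qquad u \in \mathscr{D}^1.
\end{equation}
Formula~(\ref{eq:heat_metric}), applied to vectors tangent to $\Sigma$, shows that $g$ and $\wt{g}$ induce the same metric on $\Sigma$.

The operator $U$ preserves the quadratic forms of $H$ and $\wt{H}$, and by~(\ref{eq:trace}) it also preserves the property of vanishing on $\Sigma$. Hence $U A = \wt{A} U$. The functions $\phi_j|_\Sigma$ span a dense subspace of $\mathscr{L}_2(\Sigma)$, and so~(\ref{eq:Green}) yields
\begin{equation} \label{eq:sum}
  b_+ \psi + b_- \psi = \wt{b}_+ U \psi + \wt{b}_- U \psi \qquad \text{on } \Sigma
\end{equation}
for every eigenfunction $\psi$ of $A$. So the two problems have the same poles and the same sums of the contributions of the two sides. The next lemma says that the splitting of these sums is the only missing information, and that it is enough to know it locally. It plays the part of \cite[Corollary~1.2]{G20}. Sorting the Dirichlet eigenfunctions by sides is also the strategy of~\cite{KKL08}, where the sorting is done by the second component of the hypersurface.

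\begin{lemma} \label{lem:splitting}
  Suppose that there is a nonempty open set $\Gamma \subset \Sigma$ such that $b_\pm \psi = \wt{b}_\pm U \psi$ on $\Gamma$ for every eigenfunction $\psi$ of $A$. Then $\kappa$ extends to an isometry of $M$ onto $\wt{M}$ taking $q$ to $\wt{q}$.
\end{lemma}
\begin{proof}
In each eigenspace of $A$, the functions that vanish on $M_+$ are exactly those with $b_+ \psi = 0$ on $\Gamma$, and the same holds for $\wt{A}$. Taking orthogonal complements we see that $U$ maps $\mathscr{L}_2(M_+)$ onto $\mathscr{L}_2(\wt{M}_+)$. Likewise $U$ maps $\mathscr{L}_2(M_-)$ onto $\mathscr{L}_2(\wt{M}_-)$. In particular, $M_+ = M_-$ if and only if $\wt{M}_+ = \wt{M}_-$.

An orthonormal basis of Dirichlet eigenfunctions on $M_+$ and its image under $U$ satisfy the hypotheses of Theorem~\ref{thm:boundary}. We obtain an isometry $\Phi \colon M_+ \to \wt{M}_+$ which takes $q$ to $\wt{q}$ and is the identity on the copy of $\Gamma$ in $\Sigma_+$. For each eigenfunction $\psi$ on $M_+$, the functions $U \psi$ and $\psi \circ \Phi^{-1}$ solve the same equation and have the same Cauchy data on $\Gamma$, so they coincide. If $M_- \ne M_+$, we repeat the argument on $M_-$. In either case we get an isometry $\Phi \colon M_\Sigma \to \wt{M}_\Sigma$ taking $q$ to $\wt{q}$ such that $U u = u \circ \Phi^{-1}$ for all $u \in \mathscr{L}_2(M)$.

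Let $x_\pm \in \Sigma_\pm$ be the two copies of a point $x \in \Sigma$. Then
\begin{equation*}
  \wt{\phi}_j(\Phi(x_\pm)) = \phi_j(x) = \wt{\phi}_j(x), \qquad j \ge 0.
\end{equation*}
The eigenfunctions distinguish the interior point $x$ from every other point of $\wt{M}$, because smooth functions with compact support in the interior have uniformly convergent expansions. Hence $\Phi(x_+)$ and $\Phi(x_-)$ are the two copies of $x$ in $\wt{M}_\Sigma$, and $\Phi$ descends to a bijection $M \to \wt{M}$ which is the identity on $\Sigma$. It maps geodesics normal to $\Sigma$ to such geodesics. It is therefore the identity in Fermi coordinates about $\Sigma$, and so it is smooth across $\Sigma$.
\end{proof}

At a rough point the data determine the difference as well as the sum.

\begin{lemma} \label{lem:difference}
  If $x \in \Sigma$ is rough for the first problem, then there is $\varepsilon \in \{ 1, -1 \}$ such that
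\begin{equation} \label{eq:difference}
  \left( b_+ \psi - b_- \psi \right)(x) = \varepsilon \left( \wt{b}_+ U \psi - \wt{b}_- U \psi \right)(x)
\end{equation}
for every eigenfunction $\psi$ of $A$.
\end{lemma}
\begin{proof}
Consider the linear functional
\begin{equation*}
  D(u) := \partial_\nu (U^{-1} u)(x), \qquad u \in \wt{\mathscr{D}}^\infty.
\end{equation*}
Let $u$ vanish on a neighborhood of $x$ in $\wt{M}$. By~(c), so does $\wt{T}_m u$ for all large $m$. By~(\ref{eq:trace}), the function
\begin{equation*}
  T_m U^{-1} u = U^{-1} \wt{T}_m u
\end{equation*}
then vanishes on a neighborhood of $x$ in $\Sigma$. Since $x$ is rough, its normal derivative at $x$ is zero. Letting $m \to \infty$ and using~(b) we get $D(u) = 0$.

Thus $D$ is a distribution on $\wt{M}$ supported at $x$. By the Sobolev embedding theorem on $M$, it is continuous in the norm of $\wt{\mathscr{D}}^s$ with $s = (n + 3)/2$. As $s < n/2 + 2$, it has order at most one. So there are a tangent vector $X$ to $\wt{M}$ at $x$ and a number $c$ such that $D(u) = X u + c u(x)$, and in particular
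\begin{equation} \label{eq:normal}
  \partial_\nu \phi_j(x) = X \wt{\phi}_j + c \wt{\phi}_j(x), \qquad j \ge 0.
\end{equation}
We substitute this in~(\ref{eq:heat_metric}) on both manifolds. It follows that $\wt{g}(X, X) = g(\nu, \nu) = 1$, and that $\wt{g}(X, Y) = g(\nu, Y) = 0$ for all $Y$ tangent to $\Sigma$. Hence $X = \varepsilon \wt{\nu}$ with $\varepsilon = \pm 1$.

Finally, multiplying~(\ref{eq:normal}) by $e^{-t \lambda_j} \langle \psi, \phi_j \rangle$ and summing over $j$ we obtain
\begin{equation*}
  \partial_\nu \left( e^{-t H} \psi \right)(x) = \varepsilon \, \partial_{\wt{\nu}} \left( e^{-t \wt{H}} U \psi \right)(x) + c \left( e^{-t \wt{H}} U \psi \right)(x).
\end{equation*}
Since $U \psi$ is an eigenfunction of $\wt{A}$, we may apply~(\ref{eq:heat_jump}) to both sides. Letting $t \to 0$ gives~(\ref{eq:difference}).
\end{proof}

\section{Inverse problem} \label{sec:inverse}

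The results of the previous section combine into a criterion which involves only one of the two problems and only a small piece of the hypersurface.

\begin{theorem} \label{thm:rough}
  If the rough points are dense in some nonempty open subset of $\Sigma$, then $\mathscr{P}(M, g, q, \Sigma)$ is determined by its spectral data.
\end{theorem}
\begin{proof}
Let $\Gamma_0$ be this subset, and consider any second problem with the same spectral data. For $\varepsilon = \pm 1$ let $Z_\varepsilon$ be the set of $x \in \Gamma_0$ at which~(\ref{eq:difference}) holds for all eigenfunctions $\psi$ of $A$. Both sets are closed in $\Gamma_0$, and by Lemma~\ref{lem:difference} their union is dense. Hence they cover $\Gamma_0$, and one of them contains a nonempty open set $\Gamma$. Reversing $\wt{\nu}$ interchanges $\wt{b}_+$ and $\wt{b}_-$, so we may assume that $\Gamma \subset Z_1$. Now~(\ref{eq:sum}) and~(\ref{eq:difference}) give $b_\pm \psi = \wt{b}_\pm U \psi$ on $\Gamma$, and Lemma~\ref{lem:splitting} applies.
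\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(i) Let $x$ run over a countable dense subset of $\Sigma$, let $V$ run over a countable base of neighborhoods of $x$, and let $m$ and $l$ be positive integers. Denote by $F = F(x, V, m, l)$ the set of embeddings $e$ for which there is a function $w = T_m v$ with
\begin{equation} \label{eq:bad}
  \| v \|_{\mathscr{L}_2(M)} \le l, \qquad w = 0 \text{ on } e(V), \qquad |\nabla w(e(x))| \ge 1.
\end{equation}
If $e$ belongs to none of these countably many sets, then all the points $e(x)$ are rough and Theorem~\ref{thm:rough} applies. It is therefore enough to show that each $F$ is closed and has empty interior.

Let $e_i \in F$ converge to $e$, and let $w_i = T_m v_i$ be the corresponding functions. Passing to a subsequence we may assume that $v_i$ converges weakly to some $v$. By~(a) and the Arzel\`{a}--Ascoli theorem, $w_i \to T_m v$ in $C^1(M)$. Thus~(\ref{eq:bad}) holds in the limit, and $F$ is closed.

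Now let $e$ be any embedding and let $k \ge 1$. Choose coordinates $(y, s) \in \mathbb{R}^{n-1} \times \mathbb{R}$ centered at $e(x)$ in which $e(\Sigma)$ is given by $s = 0$, and use $y$ as coordinates on $\Sigma$. Take $\theta \in C_0^\infty(\mathbb{R}^{n-1})$ equal to $y_1^{k+1}$ near the origin, and for small $\eta > 0$ put
\begin{equation*}
  h_\eta(y) := \eta^{k + 1/2} \theta(y / \eta), \qquad e_\eta(y) := (y, h_\eta(y)),
\end{equation*}
with $e_\eta = e$ outside the coordinate patch. Then $e_\eta \to e$ in $C^k$ as $\eta \to 0$, while $h_\eta(y) = \eta^{-1/2} y_1^{k+1}$ near the origin.

Suppose that $e_\eta \in F$, so that $w(y, h_\eta(y)) = 0$ near the origin for some $w$ as in~(\ref{eq:bad}). Differentiating once we get $\nabla_y w(0) = 0$. Hence $|\partial_s w(0)| \ge c$, where $c > 0$ depends only on the metric and the coordinates. Differentiating $k + 1$ times in $y_1$ we get
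\begin{equation*}
  \partial_{y_1}^{k+1} w(0) + (k + 1)! \, \eta^{-1/2} \partial_s w(0) = 0.
\end{equation*}
By~(a), the first term is bounded independently of $\eta$. Therefore $e_\eta \notin F$ for all small $\eta$. Every $C^\infty$ neighborhood of $e$ contains all smooth embeddings that are sufficiently $C^k$-close to $e$ for some $k$, so $F$ has empty interior.

(ii) Let $e$ be the inclusion of $\Sigma$, and let $F$ now be the set of metrics for which~(\ref{eq:bad}) has a solution. If $g_i \to g$ in $C^\infty$, then the corresponding resolvents $(H + 1)^{-1}$ converge in operator norm. Each $T_m$ is a fixed continuous function of this resolvent, so the operators $T_m$ converge in norm as well. The bounds in~(a) are locally uniform in the metric. As above, it follows that $F$ is closed.

Given $g$, take a cutoff function $\zeta$ with small support and equal to $1$ near zero. Put $\Theta_\eta(y, s) := (y, s + \zeta(s) h_\eta(y))$, and extend $\Theta_\eta$ to $M$ by the identity. For small $\eta$ this is a diffeomorphism, and $\Theta_\eta^* g \to g$ in $C^{k-1}$. The problem $\mathscr{P}(M, \Theta_\eta^* g, 0, \Sigma)$ is isometric to $\mathscr{P}(M, g, 0, e_\eta(\Sigma))$. By the first part of the proof, $\Theta_\eta^* g \notin F$ for small $\eta$. Thus $F$ has empty interior.
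\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Gevrey}]
Choose $\chi$ of Gevrey class $\sigma$. Then for each $m$ we have $|f_m(\lambda)| \le C \exp(-c \lambda^{1/(2\sigma)})$ for $\lambda \ge 0$, with some $C, c > 0$. Hence every $w \in T_m \mathscr{L}_2(M)$ satisfies
\begin{equation*}
  \| H^k w \|_{\mathscr{L}_2(M)} \le C_w^{k+1} \left( (2k)! \right)^\sigma, \qquad k \ge 0.
\end{equation*}
For a second order elliptic operator with analytic coefficients, these estimates imply that $w$ is of Gevrey class $\sigma$ in the interior \cite[Chapter~8]{LM73}. The implicit function theorem holds in this class~\cite{K79}, so $\Sigma$ is of Gevrey class $\sigma$ near every point that is not rough. All points of the given open set are therefore rough, and Theorem~\ref{thm:rough} applies.
\end{proof}

\section{Nonuniqueness} \label{sec:nonuniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
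Let $\mu_j$ and $\varphi_j$ be the eigenvalues and the normalized eigenfunctions of the Dirichlet problem for
\begin{equation} \label{eq:SL}
  -y'' + q y = \lambda y
\end{equation}
on $[0, \pi]$. The products of the $\varphi_j$ with the eigenfunctions of $N$ form an eigenbasis on $M$. So two potentials with the same numbers $\mu_j$ and $\varphi_j^2(a)$ have the same spectral data. The converse also holds, because the heat trace on $M$ and the heat kernel on the diagonal of $\Sigma$ are products of the corresponding quantities for $[0, \pi]$ and for $N$.

Let $y_-$ and $y_+$ be nontrivial solutions of~(\ref{eq:SL}) vanishing at $0$ and at $\pi$ respectively, and put $m_\pm(\lambda) := \pm y'_\pm(a) / y_\pm(a)$. The formula for the Green's function gives
\begin{equation} \label{eq:Weyl_sum}
  \sum_j \frac{\varphi_j^2(a)}{\mu_j - \lambda} = -\frac{1}{m_+(\lambda) + m_-(\lambda)}.
\end{equation}
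An eigenfunction vanishes at $a$ exactly when its eigenvalue is a common pole of $m_+$ and $m_-$. By hypothesis there are no such poles. Consequently, $\wt{q}$ has the same spectral data as $q$ if and only if
\begin{equation} \label{eq:same_sum}
  \wt{m}_+ + \wt{m}_- = m_+ + m_- \quad \text{and} \quad \wt{m}_+,\ \wt{m}_- \text{ have no common poles.}
\end{equation}
In that case each pole of the sum belongs, with its full residue, to exactly one of $\wt{m}_+$ and $\wt{m}_-$.

Write $\ell_- := a$ and $\ell_+ := \pi - a$. The poles $\tau_1^\pm < \tau_2^\pm < \ldots$ of $m_\pm$ and the principal parts $c_k^\pm / (\tau_k^\pm - \lambda)$ at these poles have the classical asymptotics (see, e.g.,~\cite{PT87})
\begin{equation*}
  \sqrt{\tau_k^\pm} = \frac{\pi k}{\ell_\pm} + o(1), \qquad \frac{c_k^\pm}{\tau_k^\pm} = \frac{2}{\ell_\pm} + o(1),
\end{equation*}
and the same is true for $\wt{m}_\pm$. Let $I_\pm$ be the set of those $k$ for which $\tau_k^\pm$ is a pole of $\wt{m}_\mp$. Since $\ell_+ \ne \ell_-$, the second relation shows that both sets are finite. The first relation then shows that they have the same cardinality. The pair $(I_-, I_+)$ determines the poles and the residues of $\wt{m}_-$ and $\wt{m}_+$. By Marchenko's uniqueness theorem~\cite{M77}, it therefore determines $\wt{q}$ on $[0, a]$ and on $[a, \pi]$.

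Conversely, Lemma~\ref{lem:exchange} exchanges an arbitrary pole of $m_-$ with an arbitrary pole of $m_+$, produces a smooth potential, and preserves~(\ref{eq:same_sum}). Applying it repeatedly we realize any pair of finite sets of equal cardinality.
\end{proof}

An isometry of $[0, \pi] \times N$ either preserves the first coordinate or reflects it, so infinitely many of these solutions are pairwise nonisometric. Moreover, for all but countably many rescalings of the metric of $N$, the Dirichlet spectra of the two parts of $M$ are disjoint. Disjointness of these spectra thus does not by itself ensure uniqueness.

The last proof uses Sunada's method~\cite{S85} and Buser's way of pasting hyperbolic surfaces \cite[Chapters~11 and~12]{B92}. Coincidence of eigenfunction values at a single point was obtained by related means in~\cite{BCDS94}. Here we arrange that the eigenfunctions which distinguish the two manifolds vanish on the whole hypersurface.

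\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $G$ be the group of maps $t \mapsto \alpha t + \beta$ of $\mathbb{Z} / 8\mathbb{Z}$ with $\alpha$ odd, and consider its well-known subgroups
\begin{equation*}
  G_1 := \{ t,\ 3t,\ 5t,\ 7t \}, \qquad G_2 := \{ t,\ 3t + 4,\ 5t + 4,\ 7t \}.
\end{equation*}
Corresponding elements of these two lists are conjugate in $G$ by translations. The subgroups themselves are not conjugate, since $G_1$ has a common fixed point and $G_2$ has none. The involution $z := t + 4$ is central and lies in neither subgroup, and $L := G_1 \cup z G_1 = G_2 \cup z G_2$. The involutions $a_1 := -t$, $a_2 := 1 - t$ and $a_3 := 3t$ generate $G$.

Choose distinct numbers $l_0, l_1, l_2, l_3 \in (0, 1)$. Let $B$ be a hyperbolic sphere with seven holes, pasted from five pairs of pants along four geodesics of length $1$. We take its boundary geodesics to be $\gamma_0$ of length $l_0$ and $\gamma_i$, $\gamma'_i$ of length $l_i$, $i = 1, 2, 3$. In $B \times G$, paste $\gamma_i \times \{ h \}$ to $\gamma'_i \times \{ h a_i \}$ by an isometry independent of $h$, and paste $\gamma_0 \times \{ h \}$ to $\gamma_0 \times \{ h z \}$ by the identity. The result is a closed connected hyperbolic surface $\widehat{M}$, on which $G$ acts isometrically by left multiplication. The only nontrivial element with fixed points is $z$, and it fixes every copy of $\gamma_0$ pointwise. Hence $M_k := G_k \backslash \widehat{M}$, $k = 1, 2$, are closed hyperbolic surfaces. The curve $\gamma_0 \times \{ 1 \}$ projects isometrically onto a two-sided simple closed geodesic $\Sigma_k \subset M_k$.

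Let $E$ be an eigenspace of the Laplacian on $\widehat{M}$. The corresponding eigenspace on $M_k$ is the subspace $E^{G_k}$ of invariant functions, with the squared norm divided by $4$. Its dimension is the average of the character of $E$ over $G_k$, which does not depend on $k$. We split $E^{G_k}$ into its even and odd parts with respect to $z$. The even part is $E^L$ for both values of $k$, and the odd part vanishes on $\Sigma_k$. Using the same orthonormal basis of $E^L$ on both surfaces, we obtain~(\ref{eq:data}).

It remains to show that $M_1$ and $M_2$ are not isometric. All the curves of the pants decomposition of $M_k$ have length at most $1$. By the collar theorem \cite[Chapter~4]{B92}, a closed geodesic crossing one of them has length greater than $1$. A simple closed geodesic crossing none of them is one of them. So the simple closed geodesics of length less than $1$ are exactly the boundary curves of the eight copies of $B$, which are indexed by the cosets $G_k h$. An isometry $M_1 \to M_2$ would therefore induce a bijection $G_1 \backslash G \to G_2 \backslash G$. Since $a_i$ is an involution, the copy $G_k h$ is joined along curves of length $l_i$ only to the copy $G_k h a_i$. Hence the bijection would commute with right multiplication by each $a_i$, and so by all of $G$. Then $G_1$ and $G_2$ would be conjugate, a contradiction.

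For $n > 2$ we multiply both surfaces and both curves by the same flat torus of dimension $n - 2$. The spectral data remain equal. An isometry of the products would preserve the negative eigenspaces of the Ricci tensor, and would thus restrict to an isometry of $M_1$ onto $M_2$.
\end{proof}

\appendix
\section{Auxiliary results}

The first part of the following lemma is a standard way of reading off the metric from the eigenfunctions (cf.~\cite{BBG94}).

\begin{lemma} \label{lem:heat}
  Let $x \in \Sigma$. For tangent vectors $X$, $Y$ to $M$ at $x$ and real numbers $\alpha$, $\beta$ we have
\begin{equation} \label{eq:heat_metric}
  \lim_{t \to 0} 2 t (4 \pi t)^{n/2} \sum_j e^{-t \lambda_j} \left( X \phi_j + \alpha \phi_j(x) \right) \left( Y \phi_j + \beta \phi_j(x) \right) = g(X, Y).
\end{equation}
For every eigenfunction $\psi$ of $A$ we have
\begin{equation} \label{eq:heat_jump}
  \lim_{t \to 0} \left( e^{-t H} \psi \right)(x) = 0, \qquad \lim_{t \to 0} \partial_\nu \left( e^{-t H} \psi \right)(x) = \frac{b_+ \psi(x) - b_- \psi(x)}{2}.
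\end{equation}
\end{lemma}
\begin{proof}
We use the usual short time expansion of the heat kernel $p_t(x', y)$ \cite[Chapter~2]{BGV92}, which is not affected by the boundary near an interior point. For $x'$ and $y$ near $x$ it gives
\begin{equation*}
  p_t(x', y) = (4 \pi t)^{-n/2} e^{-d(x', y)^2 / 4t} \omega(t, x', y) + O(t),
\end{equation*}
where $\omega$ is smooth up to $t = 0$, $\omega(0, x, x) = 1$, and the remainder is $O(t)$ in $C^2$. For $y$ outside a neighborhood of $x$, the kernel and its first derivatives in $x'$ are uniformly $O(t)$ at $x' = x$.

The sum in~(\ref{eq:heat_metric}) equals $(X_{x'} + \alpha)(Y_y + \beta) p_t$ at $x' = y = x$. At this point $d^2$ vanishes together with its first derivatives, and $X_{x'} Y_y d^2 = -2 g(X, Y)$. This proves~(\ref{eq:heat_metric}).

The first relation in~(\ref{eq:heat_jump}) holds because $\psi$ is continuous and vanishes at $x$. For the second, take normal coordinates $y$ centered at $x$ with $\nu$ as the last basis vector. Then
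\begin{gather*}
  \psi(y) = b_+ \psi(x) \max(y_n, 0) + b_- \psi(x) \max(-y_n, 0) + O(|y|^2), \\
  \partial_\nu p_t(x, y) = (4 \pi t)^{-n/2} e^{-|y|^2 / 4t} \left( \frac{y_n}{2t} \, \omega(t, x, y) + O(1) \right) + O(t),
\end{gather*}
where the derivative is taken in the first variable. We multiply, integrate, and substitute $y = \sqrt{t} \, \xi$. In the limit we obtain $b_+ \psi(x) - b_- \psi(x)$ times
\begin{equation*}
  (4 \pi)^{-n/2} \int_{\xi_n > 0} \frac{\xi_n^2}{2} e^{-|\xi|^2 / 4} \,\du \xi = \frac{1}{2}. \qedhere
\end{equation*}
\end{proof}

The transformation in the second lemma is of the double commutation type used in \cite{PT87} and \cite{GST96}. We verify it directly, in the notation of the proof of Theorem~\ref{thm:layered}.

\begin{lemma} \label{lem:exchange}
  Let $q \in C^\infty[0, \pi]$ be such that $m_-$ and $m_+$ have no common poles. Let $c_1 / (\tau_1 - \lambda)$ be the principal part of $m_-$ at one of its poles, and let $c_2 / (\tau_2 - \lambda)$ be the principal part of $m_+$ at one of its poles. Then there is $\wt{q} \in C^\infty[0, \pi]$ such that
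\begin{equation*}
  \wt{m}_\pm(\lambda) = m_\pm(\lambda) \pm \left( \frac{c_1}{\tau_1 - \lambda} - \frac{c_2}{\tau_2 - \lambda} \right).
\end{equation*}
\end{lemma}
\begin{proof}
Let $s_i$ solve~(\ref{eq:SL}) with $\lambda = \tau_i$, $s_i(a) = 0$ and $s'_i(a) = 1$. Then $s_1(0) = s_2(\pi) = 0$, while $s_1(\pi) \ne 0$ and $s_2(0) \ne 0$ because there are no common poles. The residues are given by $1 / c_1 = \int_0^a s_1^2$ and $1 / c_2 = \int_a^\pi s_2^2$. Put
\begin{equation*}
  \mathbf{s} := \begin{pmatrix} s_1 \\ s_2 \end{pmatrix}, \qquad K(x) := \diag \left( \frac{1}{c_1}, -\frac{1}{c_2} \right) + \int_a^x \mathbf{s}(t) \mathbf{s}(t)^\top \,\du t.
\end{equation*}
The entries of this symmetric matrix are
\begin{equation*}
  K_{11}(x) = \int_0^x s_1^2, \qquad K_{22}(x) = -\int_x^\pi s_2^2, \qquad K_{12} = \frac{s_1 s'_2 - s'_1 s_2}{\tau_1 - \tau_2}.
\end{equation*}
We have $K_{11} K_{22} < 0$ on $(0, \pi)$, and $K_{12} \ne 0$ at both endpoints. Hence $\det K < 0$ on $[0, \pi]$, and the functions
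\begin{equation*}
  \mathbf{r} := K^{-1} \mathbf{s}, \qquad \rho := \mathbf{s}^\top \mathbf{r}, \qquad \wt{q} := q - 2 \rho'
\end{equation*}
are smooth on $[0, \pi]$.

Let $J := \diag(\tau_1, \tau_2)$. The formula for $K_{12}$ means that $J K - K J = \mathbf{s} \mathbf{s}'^\top - \mathbf{s}' \mathbf{s}^\top$, and therefore
\begin{equation*}
  K^{-1} J \mathbf{s} = J \mathbf{r} + (\mathbf{s}'^\top \mathbf{r}) \mathbf{r} - \rho K^{-1} \mathbf{s}'.
\end{equation*}
We also have $\mathbf{r}' = K^{-1} \mathbf{s}' - \rho \mathbf{r}$ and $\rho' = 2 \mathbf{s}'^\top \mathbf{r} - \rho^2$. Differentiating $\mathbf{r}'$ and using these three identities we find $\mathbf{r}'' = (\wt{q} - J) \mathbf{r}$.

For a solution $y$ of~(\ref{eq:SL}) with nonreal $\lambda$ define
\begin{equation*}
  \mathbf{w} := (J - \lambda)^{-1} (\mathbf{s} y' - \mathbf{s}' y), \qquad \wt{y} := y - \mathbf{r}^\top \mathbf{w}.
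\end{equation*}
Then $\mathbf{w}' = \mathbf{s} y$, so that $\wt{y}' = y' - \mathbf{r}'^\top \mathbf{w} - \rho y$. One more differentiation gives
\begin{equation*}
  \wt{y}'' = y'' - (\wt{q} - \lambda) \mathbf{r}^\top \mathbf{w} - 2 \rho' y = (\wt{q} - \lambda) \wt{y}.
\end{equation*}
If $y(0) = 0$, then $s_1$, $w_1$ and $(K^{-1})_{22} = K_{11} / \det K$ all vanish at $0$, and hence $\wt{y}(0) = 0$. In the same way $y(\pi) = 0$ implies $\wt{y}(\pi) = 0$. Finally,
\begin{equation*}
  \wt{y}(a) = y(a), \qquad \wt{y}'(a) = y'(a) + \left( \frac{c_1}{\tau_1 - \lambda} - \frac{c_2}{\tau_2 - \lambda} \right) y(a).
\end{equation*}
Taking $y = y_\pm$ we obtain the stated formula for $\wt{m}_\pm$.
\end{proof}

\end{document}
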